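# A short proof that the parking function poset is shellable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcroix-Oger, Josuat-Vergès and Randazzo proved that an explicit lexicographic order is a shelling of Edelman's poset of noncrossing 2-partitions. We give a short proof for the same order by following a single letter along a chain. The argument also gives an EL-labelling, and it shells the $k$-divisible version of the poset, answering a question of theirs.

## 1. Introduction

Edelman [7] introduced the poset $P_n$ of noncrossing 2-partitions, whose elements are in bijection with the parking functions of length $n$. Let $\hat P_n$ be $P_n$ with a top element $\hat1$ added.

**Previous results.** Delcroix-Oger, Josuat-Vergès and Randazzo [4, §2] proved that a specific lexicographic order on maximal chains is a shelling of $\hat P_n$. From this they computed the homology of the poset. Their proof reduces the theorem to an exchange lemma about joins. That lemma is checked in eight cases, using the lattice property of $\hat P_n$ and eight auxiliary lemmas. An earlier claim that their orders form a recursive atom ordering [5] is withdrawn in [4]. For the $k$-divisible poset they proved Cohen–Macaulayness and asked for a shelling [4, §6.2].

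Douvropoulos and Josuat-Vergès [6] later treated all finite real reflection groups by a topological gluing argument. Their conclusion is Cohen–Macaulayness, which is weaker than shellability. I know of no proof of shellability other than that of [4].

**What is new.**

1. We give a short proof of the shelling theorem of [4], for the same order (Section 3). It uses two elementary lemmas. It needs no joins, no lattice property and no result of [4].
2. The same argument gives an explicit EL-labelling of $\hat P_n$ (Section 4.1).
3. Both results extend to the $k$-divisible poset (Section 4.2).

Two ingredients are borrowed. The reduction to Proposition 2 is the standard argument for lexicographic shellings [3, 9]; see also [8]. The largest moving letter, and its monotonicity along suitable chains, already appear in [4]. The new observation is that this letter determines the *last* step of a locally first chain, through the merge in Lemma 4.

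## 2. The statement

Let $NC_n$ be the poset of noncrossing partitions of $[n]=\{1,\dots,n\}$, with coarser partitions lower. It is graded by the number of blocks [10]. We call the points being partitioned *positions*. For positions $p<q$, the symbols $(p,q)$, $(p,q]$ and $[p,q]$ denote intervals of integers.

**The poset.** An element $x\in P_n$ consists of a partition $\pi_x\in NC_n$ and a *filling*. A filling places the *letters* $1,\dots,n$ bijectively on the positions, increasing from left to right within each block. Equivalently, as in Edelman's definition, each block carries a set of letters of its own size, and these sets partition $[n]$. Write $x(k)$ for the position of the letter $k$ in $x$.

We have $x\le z$ if $\pi_x\le\pi_z$ and each block of $\pi_x$ carries the same set of letters in $x$ as in $z$. Thus one goes down by merging blocks and sorting their letters. In particular, $y\mapsto\pi_y$ is an isomorphism from $[x,z]$ to $[\pi_x,\pi_z]$, and a cover merges exactly two blocks. The maximal elements of $P_n$ are the $n!$ fillings of the partition into singletons.

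**The order on fillings.** The filling of $x$ is *earlier* than that of $y$ if the largest letter $m$ that they place differently satisfies $x(m)>y(m)$.

This is the lexicographic order on the codes $c_n\cdots c_1$ used in [4], where $c_k$ counts the smaller letters to the right of $k$. Indeed, once the letters greater than $k$ are placed, $c_k$ is a strictly decreasing function of the position of $k$.

**The order on chains.** An *EL-labelling* labels the cover relations of a graded poset by elements of a totally ordered set. In every interval, exactly one maximal chain must have strictly increasing labels, and its label word must be lexicographically smallest.

Fix any EL-labelling $\lambda$ of $NC_n$. Define a total order $\prec_x$ on the upper covers $y\in P_n$ of $x$ as follows:

- compare fillings, the earlier one coming first;
- for equal fillings, compare the labels $\lambda(\pi_x,\pi_y)$;
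- break any remaining ties arbitrarily.

A maximal element of $P_n$ has only the upper cover $\hat1$. Two maximal chains of an interval of $\hat P_n$ are compared *lexicographically*: if they agree from the bottom up to $x$ and then diverge, compare their next elements by $\prec_x$.

**Theorem 1** ([4]). *This order on the maximal chains of $\hat P_n$ is a shelling. That is, whenever $\mathcal C'$ precedes $\mathcal C$, some maximal chain preceding $\mathcal C$ contains $\mathcal C\cap\mathcal C'$ and differs from $\mathcal C$ in exactly one element.*

In [4], $\lambda$ is an EL-labelling that gives distinct labels to the upper covers of each element, so that no ties remain. We do not need this hypothesis.

*Existence of $\lambda$.* For completeness, here is a version of the Björner–Edelman labelling [3, Example 2.9]. Label the splitting of a block into $A$ and $A'$ by $\min(\max A,\max A')$. On every maximal chain of $[\pi,\tau]$, the labels are the block maxima of $\tau$ that are not block maxima of $\pi$, each occurring once.

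Let $j$ be the least of these, let $A$ be its block in $\tau$, and let $X$ be its block in $\pi$. All other blocks of $\tau$ inside $X$ have maxima greater than $j$. As they do not cross $A$, the set $A$ consists of consecutive elements of $X$. So we may split off $A$, and this is the only first step with label $j$. The EL property follows by induction.

## 3. The proof

Call a chain $x_0\lessdot\dots\lessdot x_s$ *locally first* if, for $0<i<s$, the element $x_i$ is the $\prec_{x_{i-1}}$-first middle element of $[x_{i-1},x_{i+1}]$. The lexicographically first maximal chain of any interval is locally first. We shall prove that it is the only one.

**Proposition 2.** *Every interval of $\hat P_n$ has only one locally first maximal chain.*

This implies Theorem 1. Suppose that $\mathcal C'$ precedes $\mathcal C$, that they first diverge just after $x$, and that they next meet at $z$. The part of $\mathcal C$ in $[x,z]$ is not lexicographically first, so it is not locally first. Hence one element of $\mathcal C$ strictly between $x$ and $z$ can be replaced by an earlier one. That element is not in $\mathcal C'$, so the new chain is as required.

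### 3.1. Two lemmas

Let $x<z$ be elements of $P_n$ with different fillings. Let $m$ be the largest letter that they place differently, and put
$$p=z(m),\qquad q=x(m).$$
Let $B$ be the block of $z$ containing $p$, and $X$ the block of $x$ containing $q$. Since $X$ carries $m$ in both elements, $B\subseteq X$.

**Lemma 3.** *We have $p<q$; thus fillings become weakly later as one goes up in $P_n$. Every $y\in[x,z]$ places the letters greater than $m$ as $x$ does, and*
$$y(m)=\max\{\,i\le q : i\text{ and }p\text{ lie in the same block of }y\,\}.\tag{1}$$

*Proof.* In $x$, the positions of $X$ to the right of $q$ carry letters greater than $m$. These letters have the same positions in $z$, so $p<q$.

This applies to every comparable pair with different fillings, so the filling of $y$ lies between those of $x$ and $z$. The order on fillings is lexicographic, so all three agree on the letters greater than $m$. Hence, in $y$, a position of $X$ carries a letter at most $m$ exactly when that position is at most $q$.

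The block of $y$ containing $p$ lies in $X$, carries $m$, and is sorted. This gives (1). ∎

We shall use three consequences.

- Going up in $[x,z]$, the letter $m$ can only move left.
- If $y,y'\in[x,z]$ and $y'(m)>y(m)$, then $y'$ has the earlier filling.
- The block $B$ does not meet $(p,q]$. A lower cover of $z$ in $[x,z]$ moves $m$ exactly when it merges $B$ with a block that meets $(p,q]$.

Say that a block of $z$ is *on the way* if it meets $(p,q]$ and is not contained in $(p,q)$. Equivalently, it contains $q$ or crosses $\{p,q\}$.

To picture this, draw the blocks as disjoint convex polygons inscribed in a circle. The blocks on the way are those met by the chord from $p$ to $q$ after it leaves $B$. The next lemma says that $B$ can be merged with the first of them and with no other.

**Lemma 4.** *Exactly one block on the way can be merged with $B$ without creating a crossing. The resulting element $d(x,z)\lessdot z$ lies in $[x,z]$ and places $m$ to the right of $p$.*

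*Proof.* The block containing $q$ is on the way. Let $r$ be the leftmost position of $(p,q]$ whose block $A$ is on the way. Choose $a\in A$ outside $(p,q)$. Since $A\ne B$, we have $a\neq p$.

A block that meets $(p,r)$ is not on the way, so it lies in $(p,q)$. It has no point in $(r,q)$, since it would then cross $\{r,a\}$. So $(p,r)$ is a union of blocks.

It follows that $B\cup A$ crosses no other block $D$. Indeed, each of $B$ and $A$ lies in a single arc of the circle cut out by $D$, and $p$ and $r$ lie in the same arc.

Any other block $A'$ on the way has a point $r'\in(r,q]$. Then $\{p,r'\}$ crosses $\{r,a\}$, so $B\cup A'$ crosses $A$.

Finally, either $q\in A$ or $A$ crosses $\{p,q\}\subseteq X$. Since $\pi_x$ is noncrossing, $A\subseteq X$ in both cases. So the merge lies in $[x,z]$, and by (1) it places $m$ at a position at least $r>p$. ∎

### 3.2. Proof of Proposition 2

First let $x=x_0\lessdot\dots\lessdot x_s=z$ be a locally first chain in $P_n$. We show by induction on $s$ that $x$ and $z$ determine it.

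**(a) The fillings of $x$ and $z$ are equal.** By Lemma 3 the filling is constant on $[x,z]$, so covers there are compared by $\lambda$.

In an interval of length two, the increasing chain has a strictly smaller first label than every other chain. Indeed, another chain with the same first label would have a larger second label, and would also be increasing. So our locally first chain is the unique $\lambda$-increasing chain of $[x,z]\cong[\pi_x,\pi_z]$.

**(b) The fillings differ.** We use the notation of Section 3.1.

*Step 1. Once $m$ has moved, it moves at every later step.*

Otherwise the chain contains $u\lessdot v\lessdot w$ with $u(m)>v(m)=w(m)$. By Lemma 4, the middle element $d(u,w)$ places $m$ to the right of $w(m)=v(m)$. So it precedes $v$, a contradiction.

*Step 2. The element $y=x_{s-1}$ equals $d(x,z)$.*

By Step 1, $m$ moves at the last step. So $y$ merges $B$ with a block $A'$ that meets $(p,q]$. If $A'$ is on the way, then $y=d(x,z)$ by Lemma 4.

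Suppose instead that $A'\subseteq(p,q)$. Then $y(m)=\max A'<q$, so $m$ has already moved before the last step. By Step 1, $u=x_{s-2}$ places $m$ at a position $t>\max A'$. By (1), the block of $u$ containing $p$ is $B\cup A'\cup C$, where $C$ is the block of $z$ containing $t$.

Apply Lemma 4 to $[u,z]$, with $t$ in the role of $q$. The block $A'\subseteq(p,t)$ is not on the way, so $d(u,z)$ merges $B$ with $C$. It therefore places $m$ at $t>y(m)$ and precedes $y$, a contradiction.

Thus $x_{s-1}$ is determined by $x$ and $z$, and the rest of the chain is determined by induction.

**(c) Intervals $[x,\hat1]$.** Let $x=x_0\lessdot\dots\lessdot x_s=z\lessdot\hat1$ be locally first. Suppose that the fillings of $x$ and $z$ differ. By Step 1, the filling of $z$ is strictly later than that of $x_{s-1}$. But the maximal element of $P_n$ with the filling of $x_{s-1}$ also covers $x_{s-1}$, and it precedes $z$. This is a contradiction.

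So $z$ is the unique maximal element with the filling of $x$, and (a) determines the rest of the chain.

This proves Proposition 2, and with it Theorem 1. ∎

## 4. Further consequences

Nothing in this section is needed for Theorem 1.

### 4.1. An EL-labelling

Label the covers of $\hat P_n$ by pairs, ordered lexicographically. Put $\Lambda(z,\hat1)=(1,0)$. If $y\lessdot z$ have the same filling, put $\Lambda(y,z)=(0,\lambda(\pi_y,\pi_z))$.

Otherwise let $m$ be the largest letter that $y$ and $z$ place differently. Necessarily $m\ge2$. Let $A$ be the block of $z$ containing the position $y(m)$, and put
$$\Lambda(y,z)=\begin{cases}(m,\;z(m)-n)&\text{if }A\subseteq(z(m),y(m)],\\[2pt] (m,\;n-z(m))&\text{otherwise.}\end{cases}$$

**Theorem 5.** *$\Lambda$ is an EL-labelling of $\hat P_n$.*

*Proof.* Let $[x,z]$ have length two. Let $y_0$ be its first middle element and $y$ any other. We claim that
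$$\Lambda(x,y_0)<\Lambda(y_0,z),\qquad \Lambda(x,y_0)<\Lambda(x,y),\qquad \Lambda(x,y)\ge\Lambda(y,z).\tag{2}$$

This suffices. By the first and third inequalities, the increasing chains are exactly the locally first chains, so each interval has exactly one. By the second, every other maximal chain of the interval can be changed to one with a smaller label word.

If $z=\hat1$, then $y_0$ is the only middle element with the filling of $x$, and (2) is immediate. If $x$ and $z$ have the same filling, (2) follows from the EL property of $\lambda$, as in (a). Otherwise use the notation of Section 3.1. By Step 2, $y_0=d(x,z)$; let $A$ be the block it merges with $B$.

If $y(m)=p$, then $\Lambda(y,z)$ has first entry less than $m$. If $y(m)>p$, then by Lemma 4 the element $y$ merges $B$ with a block inside $(p,q)$. In that case $y(m)<q$ is the maximum of that block, and $\Lambda(y,z)=(m,p-n)$. In both cases
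$$\Lambda(x,y)=\big(m,\pm(n-y(m))\big)>\Lambda(y,z).$$

If $y_0(m)=q$, then $\Lambda(x,y_0)$ has first entry less than $m$, and the other two inequalities follow.

If $y_0(m)<q$, then $A$ has a point outside $[p,q]$, and $x$ merges $B$, $A$ and the block $C$ containing $q$. By Lemma 4, $B$ and $C$ cannot be merged on their own, so $y$ merges $A$ and $C$. Hence
$$\Lambda(y_0,z)=\Lambda(x,y)=(m,n-p)>\big(m,\pm(n-y_0(m))\big)=\Lambda(x,y_0).\qquad\blacksquare$$

### 4.2. The $k$-divisible poset

Let $\rho$ be a partition of the letters into intervals. Let $P_\rho\subseteq P_n$ consist of the elements in which each part of $\rho$ is carried by a single block. Let $\hat P_\rho$ be $P_\rho$ with a top element added.

**Theorem 6.** *Theorems 1 and 5 hold for $\hat P_\rho$, with the same orders and labels.*

*Proof.* The set $P_\rho$ is a lower order ideal of $P_n$, so only the intervals ending at $\hat1$ change. For those intervals we used just two facts:

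- all maximal elements have the same rank;
- above each $x$ there is exactly one maximal element with the filling of $x$.

Both hold in $P_\rho$. In $x\in P_\rho$, each part of $\rho$ occupies consecutive elements of its block. Cutting the blocks into these runs creates no crossing and keeps the filling. So the maximal elements are those whose blocks carry exactly the parts of $\rho$, and each is determined by its filling. ∎

Now take $kn$ letters, and let $\rho$ have $n$ parts of size $k$. Regard each part as a single letter. An element of $P_\rho$ is then a noncrossing partition of $[kn]$ with block sizes divisible by $k$, in which a block of size $kb$ carries $b$ of the $n$ letters. This is Rhoades's model of Fuss parking functions [11, §1.6].

It is also the $k$-divisible poset of [4, §6.2]. That poset is defined using Armstrong's order on $k$-element multichains of $NC_n$, with letter sets attached to the blocks of the finest member. Armstrong gives an isomorphism from his poset to the $k$-divisible noncrossing partitions of $[kn]$ ([1, §4.3]; see also [11, §2.2]). Under it, the finest member is the restriction to one residue class modulo $k$, and each of its blocks of size $b$ extends to a block of size $kb$. Transferring the letter sets identifies the two posets. The conventions of [4] and [1] differ only by a left–right reflection of the positions.

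Thus **the poset of $k$-divisible noncrossing 2-partitions, with a top element added, is EL-shellable.**

### 4.3. Homology

For completeness, we recall how the homology theorem of [4] follows. This deduction is theirs.

Let $n\ge2$, and let $\mathfrak S_n$ act on $P_n$ by permuting the letters and re-sorting. By Theorem 1, the order complex of $P_n\setminus\{\hat0\}$ has reduced homology only in degree $n-2$. Let $\chi$ be the character of that homology group.

Let $g\in\mathfrak S_n$ have $c$ cycles, and let $f_j$ count the $j$-element chains of $P_n\setminus\{\hat 0\}$ fixed by $g$. Rhoades [11, §8] proved that $g$ fixes $(kn+1)^{c-1}$ of the $k$-element multichains of $P_n$. Grouping these by their underlying chains gives the polynomial identity
$$\sum_{j\ge0}\binom kj f_j=(kn+1)^{c-1}.$$
At $k=-1$, the Hopf trace formula identifies the left side with $(-1)^{n-1}\chi(g)$. Therefore
$$\chi(g)=(-1)^{n-c}(n-1)^{c-1}.$$
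In particular, the complex is homotopy equivalent to a wedge of $(n-1)^{n-1}$ spheres of dimension $n-2$.
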